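\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\cS{\mathcal S}
\def\one{\mathbf 1}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The negative part of second derivatives of subsolutions]{Optimal regularity of the negative part of second derivatives for elliptic subsolutions}
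\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $u$ is subharmonic, or a viscosity subsolution of any uniformly elliptic equation, then the negative variation of the distribution $\partial_{ee}u$ equals the integral of the negative part of the pointwise second derivative. No assumption is made on the derivatives of $u$. We then show that, for subharmonic functions in $W^{2,1}\cap C^{1,\alpha}$, this negative part can have a heavier tail than any given $L^1$ function. Finally, in dimension $n\ge3$, we give a negative answer to a question of Fern\'andez-Real and Tione on the obstacle problem with rough obstacles.
\end{abstract}

\maketitle

\section{Introduction}

We start from an informal question:
\[
\text{If $\Delta u\ge0$, can $u$ have concavity that is invisible at almost every point?}
\]
Convexity can hide in this way, as $u=|x_1|$ shows. For concavity, Fern\'andez-Real and Tione \cite[Theorem 1.1]{FRT} proved that if \emph{all} the derivatives $\partial_{11}u,\dots,\partial_{nn}u$ of a subharmonic function are measures, then their negative parts belong to $L^1_{\loc}$. They also built a Lipschitz example in $W^{2,1}$ for which these negative parts belong to no $L^p$ with $p>1$. Their result leads to the following problem.
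\\[0.4cm]
\noindent{\bf Problem:} Is an a priori assumption on the second derivatives needed? Does the equation have to be linear? Is there any gain of integrability between $L^1$ and $L^p$, such as $L\log L$?
\vspace{0.4cm}

In this note we show that the answer to all three questions is no. We also consider the question, left open in \cite{FRT}, of whether the solution to the obstacle problem has a measure as its Hessian whenever the obstacle does. In Section~\ref{sec.obst} we disprove this in every dimension $n\ge3$. We do not settle the case $n=2$.

Let $\Omega\subset\R^n$ be open. We denote by $\cS(\Omega)$ the class of upper semicontinuous, locally integrable functions $u:\Omega\to[-\infty,\infty)$ such that
\begin{equation}\label{eq.ell}
\lambda_{\min}(D^2\varphi(x))\ge-K\Big(1+|\nabla\varphi(x)|^2+\lambda_{\max}(D^2\varphi(x))_+\Big)
\end{equation}
whenever $\varphi\in C^2$ touches $u$ from above at $x$ and $\nabla\varphi(x)\neq0$. The constant $K\ge0$ may depend on $u$ and on a compact set containing $x$. This class contains the subharmonic functions, which we identify with their upper semicontinuous representatives. It also contains the locally integrable viscosity subsolutions of
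\[
\mathcal P^+(D^2u)\ge-C(1+|\nabla u|^2),
\]
where $\mathcal P^+$ is any maximal Pucci operator \cite{CC}, and the locally integrable $p$-subharmonic functions for $1<p<\infty$ \cite{JLM}.

The following statement collects our main results. In it, $\partial_{ee}u$ is the distributional derivative, and $\nabla^2_{ee}u$ is the pointwise one, defined below.

\begin{theorem}\label{thm.main}
Let $u$ be subharmonic in $\Omega$ or, more generally, let $u\in\cS(\Omega)$. Then $u$ has a pointwise Hessian almost everywhere, and for every $e\in\mathbb S^{n-1}$ and every open $U\subset\Omega$,
\begin{equation}\label{eq.main}
\sup\Big\{-\int u\,\partial_{ee}\zeta\,dx:\ \zeta\in C_c^\infty(U),\ 0\le\zeta\le1\Big\}=\int_U(\nabla^2_{ee}u)_-\,dx,
\end{equation}
whether the two sides are finite or not. In particular, $\partial_{ee}u$ is a locally finite measure if and only if $(\nabla^2_{ee}u)_-\in L^1_{\loc}(\Omega)$, and in that case its singular part is nonnegative.

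Moreover, the space $L^1$ is optimal. If $n\ge2$ and $f\in L^1(\R^n)$, there is a subharmonic $u\in W^{2,1}_{\loc}(\R^n)$, of class $C^{1,\alpha}_{\loc}$ for all $\alpha<1$, such that for every nonempty open set $U$ there is $s_U>0$ with
\begin{equation}\label{eq.tail}
|\{x\in U:(\partial_{ee}u)_->s\}|\ge|\{|f|>s\}|\qquad\text{for all } s\ge s_U,\ e\in\mathbb S^{n-1}.
\end{equation}
\end{theorem}

The ellipticity assumption is also optimal among constraints of the form $D^2u\in\Gamma$ with $\Gamma$ a cone; see Proposition~\ref{prop.cone}.

\subsection{Notation}

We write $\M(\Omega)$ for the locally finite signed Radon measures on $\Omega$, and $\mu^s$ for the singular part of $\mu\in\M(\Omega)$ with respect to the Lebesgue measure $|\cdot|$. For $A,X\in\Sym(n)$ we set $A:X=\tr(AX)$, and $\lambda_{\min}(X)$, $\lambda_{\max}(X)$ are the extreme eigenvalues of $X$. Positive and negative parts of functions and matrices are nonnegative, so that $f=f_+-f_-$. The symbols $D^2u$ and $\partial_{ee}u$ denote distributional derivatives.

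Let $u(x)>-\infty$ and $(a,X)\in\R^n\times\Sym(n)$, and put
\[
R(h):=u(x+h)-u(x)-a\cdot h-\tfrac12Xh\cdot h.
\]
We call $(a,X)$ an \emph{upper jet} of $u$ at $x$ if $R(h)\le o(|h|^2)$ as $h\to0$. We call $X$ the \emph{pointwise Hessian} of $u$ at $x$ if, for some $a$, we have $R(h)=o(|h|^2)$ as $h\to0$ along a set of density one at the origin. We then write $X=\nabla^2u(x)$ and $\nabla^2_{ee}u(x)=Xe\cdot e$. A set of density one meets every open cone with vertex at the origin, arbitrarily close to the vertex. Hence $\nabla^2u(x)$ is unique, and when it exists,
\begin{equation}\label{eq.jet}
\nabla^2u(x)\le X'\qquad\text{for every upper jet $(a',X')$ of $u$ at $x$.}
\end{equation}

\section{Improvement of regularity for subsolutions}

We prove the first part of Theorem~\ref{thm.main} for all degenerate elliptic operators with constant coefficients, of which $\partial_{ee}$ is one.

\begin{prop}\label{prop.main}
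Let $u\in\cS(\Omega)$, and let $A\in\Sym(n)$ with $A\ge0$. Then $\nabla^2u$ exists almost everywhere. Setting $g:=A:\nabla^2u$, we have
\[
A:D^2u\in\M(\Omega)\quad\Longleftrightarrow\quad g_-\in L^1_{\loc}(\Omega).
\]
If these conditions hold, then $A:D^2u=g\,dx+\nu$, with $\nu$ singular and nonnegative.
\end{prop}

\begin{remark}
The proofs in \cite{FRT} rest on Alberti's rank-one theorem \cite{Alb} and on the theorem of De Philippis and Rindler \cite{DPR}. If $u$ is subharmonic and $\partial_{ee}u$ is already known to be a measure, the sign of $(\partial_{ee}u)^s$ can also be obtained from \cite{DPR}, applied to $\Delta(\partial_{ee}u)=\partial_{ee}(\Delta u)$. For $u\in\cS(\Omega)$ there is no such linear relation between measures, since not even $\Delta u$ has to be a measure. An example is $u=-|x|^{-\beta}$ with $0\le n-2<\beta<n$. We use neither of these two theorems.
\end{remark}

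Our tool is the sup-convolution; see \cite{CIL}. The measure bound in Lemma~\ref{lem.T}(c) below is a form of the sliding paraboloid estimate of Cabr\'e \cite{Cab} and Savin \cite{Sav}; see also Mooney \cite{Moo}. Almost everywhere twice differentiability in this setting is classical \cite{Tru,CC}, and we include a short proof that covers the class $\cS$. Harvey and Lawson \cite{HL} pass from almost everywhere inequalities to viscosity inequalities for semiconvex functions. Julin and Juutinen \cite{JJ} use inf-convolutions to pass from viscosity to distributional inequalities. The new point here is to use the measure bound to transport the $L^1$ function $g_-$ along the contact map.

We recall Alexandrov's theorem, see \cite[Section 6.4]{EG} and \cite[Theorem 14.25]{Vil}. If $\psi$ is convex, then $D^2\psi$ is a measure with values in the nonnegative matrices. Let $H$ be the density of its absolutely continuous part, so that $D^2\psi\ge H\,dy$. Then, at almost every $y$,
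\begin{align*}
\psi(y+z)&=\psi(y)+\nabla\psi(y)\cdot z+\tfrac12H(y)z\cdot z+o(|z|^2),\\
\nabla\psi(y+z)&=\nabla\psi(y)+H(y)z+o(|z|),
\end{align*}
the second expansion holding along points of differentiability.

\subsection{The contact map}

Let $B\Subset\Omega$ be a ball, and suppose for now that $u\in\cS(\Omega)$ is bounded in $\overline B$, with oscillation $M$. Let $K$ be the constant in \eqref{eq.ell} for $\overline B$, and set
\[
L:=1+2K(1+M).
\]
For $t\ge1$ and $y\in\R^n$ define
\[
u^t(y):=\max_{x\in\overline B}\Big\{u(x)-\frac t2|x-y|^2\Big\},\qquad \psi_t(y):=\frac1tu^t(y)+\frac12|y|^2 .
\]
The function $\psi_t$ is a supremum of affine functions, and every maximizer $x$ is a subgradient of $\psi_t$ at $y$. Thus, wherever $\psi_t$ is differentiable, the maximizer is unique and equals
\[
T_t(y):=\nabla\psi_t(y).
\]
For $y\in B$, comparison with $x=y$ shows that every maximizer satisfies $|x-y|\le\sqrt{2M/t}$. By upper semicontinuity, $u^t\to u$ pointwise and boundedly in $B$ as $t\to\infty$.

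\begin{lemma}\label{lem.T}
Let $B'\Subset B$ be a ball, and let $t\ge1$ satisfy $\sqrt{2M/t}<\dist(B',\partial B)$. Then:
\begin{enumerate}[\quad(a)]
\item $T_t(y)\in B$ and $|T_t(y)-y|\le\sqrt{2M/t}$ for a.e.\ $y\in B'$;
\item $(\nabla u^t(y),\nabla^2u^t(y))$ is an upper jet of $u$ at $T_t(y)$ for a.e.\ $y\in B'$;
\item $|\{y\in B':T_t(y)\in F\}|\le L^n|F|$ for every Borel set $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen (a). Let $y\in B'$ be a point where Alexandrov's expansions hold for $\psi_t$, and write
\[
x:=T_t(y),\qquad H:=\nabla^2\psi_t(y)\ge0,\qquad a:=\nabla u^t(y)=t(x-y).
\]
Then $\nabla^2u^t(y)=t(H-\id)$ and $|a|^2\le2tM$. For small $h,z\in\R^n$, the definition of $u^t$ gives
\begin{equation}\label{eq.two}
\begin{split}
u(x+h)&\le u^t(y+z)+\frac t2|x-y+h-z|^2\\
&=u(x)+a\cdot h+\frac t2\big(|h|^2-2h\cdot z+Hz\cdot z\big)+o(|z|^2).
\end{split}
\end{equation}
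The choice $z=h$ proves (b).

We claim that $H\ge L^{-1}\id$ for a.e.\ $y\in B'$. Suppose first that $a\ne0$, and that $H$ has a unit eigenvector $\xi$ with eigenvalue $\lambda<1/L$. Taking $z=L(h\cdot\xi)\xi$ in \eqref{eq.two}, we find that $(a,X)$ is an upper jet of $u$ at $x$, where
\[
X:=t\big(\id+(L^2\lambda-2L)\,\xi\otimes\xi\big).
\]
This matrix satisfies $\lambda_{\max}(X)\le t$ and $\lambda_{\min}(X)<t(1-L)$. For every $\eps>0$, a quadratic polynomial with gradient $a$ at $x$ and Hessian $X+\eps\id$ touches $u$ from above at $x$. Applying \eqref{eq.ell} and letting $\eps\to0$,
\[
\lambda_{\min}(X)\ge-K(1+2tM+t)\ge-2K(1+M)t=t(1-L),
\]
a contradiction. The remaining points lie in the set $\{y:\nabla\psi_t(y)=y\}$. At its density points, the expansion of $\nabla\psi_t$ forces $H=\id$. The claim follows.

Consequently $D^2\psi_t\ge L^{-1}\id$ in $B'$ in the sense of distributions, that is, $\psi_t-|y|^2/(2L)$ is convex in $B'$. For points of differentiability $y,y'\in B'$ we obtain
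\[
(T_t(y)-T_t(y'))\cdot(y-y')\ge L^{-1}|y-y'|^2 .
\]
Hence $T_t$ is injective on these points, with an $L$-Lipschitz inverse. This gives (c).
\end{proof}

To deal with unbounded functions we use the truncations $u_k:=\max\{u,-k\}$, which are locally bounded. They belong to $\cS(\Omega)$. Indeed, let $\varphi$ touch $u_k$ from above at $x$. If $u_k(x)=-k$, then $\varphi$ has a local minimum at $x$, so $\nabla\varphi(x)=0$. Otherwise, $\varphi$ also touches $u$ from above at $x$.

\begin{lemma}\label{lem.ae}
Let $u\in\cS(\Omega)$. At almost every $x\in\Omega$ the pointwise Hessian exists, and $(a,\nabla^2u(x))$ is an upper jet of $u$ at $x$ for some $a\in\R^n$. The function $\nabla^2u$ is measurable.
\end{lemma}

\begin{proof}
Assume first that $u$ is bounded in $\overline B$. For $t\in\N$, let
\[
w_t(x):=\inf_{y\in\R^n}\Big\{u^t(y)+\frac t2|x-y|^2\Big\},\qquad G_t:=\{x\in B:w_t(x)=u(x)\}.
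\]
In $B$ we have $w_t\ge u$, and $w_t-\frac t2|x|^2$ is finite and concave. By Alexandrov's theorem, $w_t$ has a second order Taylor expansion at almost every density point of $G_t$. At these points the conclusion holds, with $\nabla^2u=\nabla^2w_t$.

It remains to see that $G:=\bigcup_tG_t$ has full measure in $B$. Note that $T_t(y)\in G_t$ whenever $T_t(y)\in B$. Given $B_r(x_0)\Subset B$, apply Lemma~\ref{lem.T} with $B'=B_{r/2}(x_0)$ and $t$ large. Almost every point of $B'$ is mapped into $G\cap B_r(x_0)$, so
\[
|G\cap B_r(x_0)|\ge(2L)^{-n}|B_r|.
\]
Thus $B\setminus G$ has no density points in $B$, and it is a null set.

In general, $u\le u_k$ with equality on $\{u>-k\}$. At density points of this set, the conclusion for $u_k$ implies the conclusion for $u$. Since $u>-\infty$ almost everywhere, we are done.
\end{proof}

\subsection{Pointwise and distributional derivatives}

The next lemma gives the easier inequality between the two kinds of derivatives. For $A=\id$, equality is known for every function whose Laplacian is a measure; see \cite[Theorem 1.1]{APR}.

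\begin{lemma}\label{lem.dens}
Let $u\in\cS(\Omega)$ and $A\ge0$. If $A:D^2u=f\,dx+\nu\in\M(\Omega)$, with $\nu$ singular, then $f\le A:\nabla^2u$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\sigma:=A^{1/2}$, let $d\theta$ be the uniform probability measure on $\mathbb S^{n-1}$, and set
\[
\Delta_ru(x):=\frac{2n}{r^2}\int_{\mathbb S^{n-1}}\big(u(x+r\sigma\theta)-u(x)\big)\,d\theta .
\]
By Lemma~\ref{lem.ae}, $\limsup_{r\to0}\Delta_ru\le A:\nabla^2u$ almost everywhere. It is therefore enough to show that $\Delta_ru\to f$ in measure on every open $U\Subset\Omega$.

For smooth $v$, the Laplacian of $z\mapsto v(x+\sigma z)$ is $(A:D^2v)(x+\sigma z)$. The Green function of $B_r$ with pole at the origin is nonnegative and has integral $r^2/(2n)$. Green's formula then gives $\Delta_rv=\kappa_r*(A:D^2v)$, where $\kappa_r$ is a probability measure supported in $\overline B_{Cr}$ and independent of $v$. By mollification, for small $r$,
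\[
\Delta_ru=\kappa_r*f+\kappa_r*\nu\qquad\text{in }U.
\]
Here $\kappa_r*f\to f$ in $L^1(U)$. The identity also shows that $\kappa_r*\nu$ is given in $U$ by an $L^1$ function $s_r$.

Fix an open $U'$ with $U\Subset U'\Subset\Omega$, and let $\eps>0$. There is a compact null set $N\subset U'$ with $|\nu|(U'\setminus N)\le\eps$. For small $r$, the integral of $|s_r|$ over $U\cap\{\dist(\cdot,N)>Cr\}$ is at most $\eps$, while $|\{\dist(\cdot,N)\le Cr\}|\to0$. Since $\eps$ is arbitrary, $s_r\to0$ in measure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
The function $g$ is defined almost everywhere by Lemma~\ref{lem.ae}, and we fix a Borel representative. The main step is the following claim: if $g_-\in L^1_{\loc}(\Omega)$, then for every $m>0$
\begin{equation}\label{eq.claim}
A:D^2u\ge g_m:=\min\{g,m\}\qquad\text{in the sense of distributions.}
\end{equation}

Suppose first that $u$ is locally bounded. Take balls $B'\Subset B\Subset\Omega$, a function $0\le\zeta\in C^\infty_c(B')$, and $t$ large. By Lemma~\ref{lem.T}(c), the preimage under $T_t$ of a null set is null. So Lemma~\ref{lem.T}(b) and \eqref{eq.jet} give
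\[
\nabla^2u^t(y)\ge\nabla^2u(T_t(y))\qquad\text{for a.e. }y\in B'.
\]
Since $\psi_t$ is convex, we also have $D^2u^t\ge\nabla^2u^t\,dy$. As $A\ge0$, it follows that
\begin{equation}\label{eq.t}
\int u^t\,A:D^2\zeta\,dy\ge\int\zeta\,A:\nabla^2u^t\,dy\ge\int\zeta\,(g_m\circ T_t)\,dy.
\end{equation}
Now $g_m\in L^1(B)$. For any $\gamma\in C_c(\R^n)$, Lemma~\ref{lem.T}(c) yields
\[
\|g_m\circ T_t-g_m\|_{L^1(B')}\le(L^n+1)\|g_m-\gamma\|_{L^1(B)}+\|\gamma\circ T_t-\gamma\|_{L^1(B')}.
\]
The last term tends to zero as $t\to\infty$ by Lemma~\ref{lem.T}(a), and $L$ does not depend on $t$. By density of $C_c(\R^n)$, we get $g_m\circ T_t\to g_m$ in $L^1(B')$. Passing to the limit in \eqref{eq.t} proves \eqref{eq.claim} in $B'$, and hence in $\Omega$ by a partition of unity.

For general $u$, we have $A:\nabla^2u_k=g\one_{\{u>-k\}}$ almost everywhere, because $u_k$ is constant on $\{u\le-k\}$. The bounded case gives $A:D^2u_k\ge g_m\one_{\{u>-k\}}$. Since $u_k\to u$ in $L^1_{\loc}$, we obtain \eqref{eq.claim} as $k\to\infty$.

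We can now conclude. If $g_-\in L^1_{\loc}$, then $A:D^2u+g_-$ is a nonnegative distribution by \eqref{eq.claim}. Hence $A:D^2u=f\,dx+\nu\in\M(\Omega)$, with $\nu$ singular. Using \eqref{eq.claim} again, $\nu\ge0$ and $f\ge g_m$ for all $m$. Together with Lemma~\ref{lem.dens}, this shows that $f=g$. Conversely, if $A:D^2u=f\,dx+\nu\in\M(\Omega)$, then $g_-\le f_-\in L^1_{\loc}$ by Lemma~\ref{lem.dens}.
\end{proof}

\begin{corollary}
Let $u\in\cS(\Omega)$.
\begin{enumerate}[\quad(a)]
\item $D^2u$ is a measure if and only if $(\nabla^2u)_-\in L^1_{\loc}(\Omega)$.
\item If $u$ is subharmonic and $\partial_{ee}u\in\M(\Omega)$ for one unit vector $e$, then $0\le(\partial_{ee}u)^s\le(\Delta u)^s$.
\item Suppose that also $-u\in\cS(\Omega)$, as happens for viscosity solutions of uniformly elliptic equations. If $A\ge0$ and one of $(A:\nabla^2u)_\pm$ is locally integrable, then $A:D^2u\in L^1_{\loc}(\Omega)$.
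\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop.main} with all the matrices $e\otimes e$ for (a), with $e\otimes e$ and $\id-e\otimes e$ for (b), and to both $u$ and $-u$ for (c).
\end{proof}

Finally, we show that for homogeneous constraints the ellipticity in \eqref{eq.ell} is necessary. Let $\Gamma\subset\Sym(n)$ be a nonempty closed cone such that $X+P\in\Gamma$ whenever $X\in\Gamma$ and $P\ge0$. An upper semicontinuous $u\in L^1_{\loc}$ is a \emph{$\Gamma$-subsolution} if $D^2\varphi(x)\in\Gamma$ whenever $\varphi\in C^2$ touches $u$ from above at $x$.

\begin{prop}\label{prop.cone}
Either every $\Gamma$-subsolution belongs to $\cS$, or there is a unit vector $e$ such that $u=-|x\cdot e|$ is a $\Gamma$-subsolution. In the second case $\partial_{ee}u$ is a nonzero negative singular measure, so \eqref{eq.main} fails.
\end{prop}

\begin{proof}
If $\Gamma$ contains no nonzero $X\le0$, then by compactness $\lambda_{\max}(X)\ge c|X|$ on $\Gamma$ for some $c>0$. This implies \eqref{eq.ell}.

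Otherwise, some $X\in\Gamma$ satisfies $X\le-\lambda\,e\otimes e$ with $\lambda>0$ and $|e|=1$. Then $-s\,e\otimes e\in\Gamma$ for all $s\ge0$. If $\varphi$ touches $-|x\cdot e|$ from above at $x$, the quadratic form $D^2\varphi(x)$ is nonnegative on $e^\perp$. For each $\eps>0$ we thus have $D^2\varphi(x)+\eps\id\ge-s\,e\otimes e$ when $s$ is large, so this matrix lies in $\Gamma$. Letting $\eps\to0$ gives $D^2\varphi(x)\in\Gamma$.
\end{proof}

\section{Counterexample for $C^{1,\alpha}$ subharmonic functions}

From now on, $\omega:(0,\infty)\to(0,\infty)$ is a nondecreasing function with $\omega(r)\to0$ and $\omega(r)/r\to\infty$ as $r\downarrow0$. We write $u\in C^{1,\omega}$ if $|\nabla u(x)-\nabla u(y)|\le C\omega(|x-y|)$. The only property of $\omega$ that we need is
\begin{equation}\label{eq.omega}
\sup_{r>0}\frac{\min\{r,\delta\}}{\omega(r)}=\sup_{0<r\le\delta}\frac{r}{\omega(r)}\to0\qquad\text{as }\delta\downarrow0 .
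\end{equation}

\begin{theorem}\label{thm.count}
Let $n\ge2$ and $f\in L^1(\R^n)$. There is a subharmonic $u\in W^{2,1}_{\loc}(\R^n)\cap C^{1,\omega}_{\loc}(\R^n)$ such that \eqref{eq.tail} holds for every nonempty open set $U$ and some $s_U>0$.
\end{theorem}

\begin{remark}
Let $\Psi\ge0$ be any nondecreasing function with $\limsup_{s\to\infty}\Psi(s)/s=\infty$. Choose $s_j\uparrow\infty$ with $\Psi(s_j)\ge2^js_j$, and let $f=s_j$ on disjoint sets of measure $2^{-j}/s_j$. Then \eqref{eq.tail} gives
\[
\int_U\Psi\big((\partial_{ee}u)_-\big)\,dx=\infty\qquad\text{for all $e$ and all nonempty open $U$.}
\]
In particular, there is no gain to $L\log L$, nor to any other superlinear Orlicz class.
\end{remark}

The example in \cite{FRT} is obtained by convex integration with laminates, following Conti, Faraco and Maggi \cite{CFM}. Ours is an explicit series. Each term concentrates its Laplacian in thin slabs, and inside the slabs it uses this Laplacian to pay for small bumps with negative second derivatives.

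\subsection{Building blocks}

We call a number \emph{dyadic} if it has the form $2^{-j}$ with $j\ge0$ an integer. A \emph{$\delta$-cube} is a set $z+[0,\delta)^n$ with $z\in\delta\Z^n$. The \emph{density} of a periodic set is the fraction of a period cell that it occupies.

\begin{lemma}\label{lem.bump}
There are $\eta\in C_c^\infty((0,1)^n)$ and a dyadic number $\rho$ such that $\Delta\eta\ge-1$ and, for every $e\in\mathbb S^{n-1}$, we have $\partial_{ee}\eta\le-2$ on some $\rho$-cube.
\end{lemma}

\begin{proof}
Let $\Phi$ be the radial fundamental solution, $\Delta\Phi=\delta_0$. Let $\Phi_\eps$ be its mollification with a nonnegative radial kernel supported in $B_\eps$. It is subharmonic and equals $\Phi$ outside $B_\eps$. Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ in $B_{1/4}$. For $\eps<1/8$,
\[
\Delta(\chi\Phi_\eps)\ge-C_0,\qquad\partial_{ee}(\chi\Phi_\eps)(2\eps e)=-c_n\eps^{-n},
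\]
with $C_0,c_n>0$ independent of $\eps$ and $e$. Fix $\eps$ with $c_n\eps^{-n}\ge3C_0$, and let $\eta$ be $\chi\Phi_\eps/C_0$, translated to the center of the unit cube. The existence of $\rho$ follows from the uniform continuity of $D^2\eta$.
\end{proof}

\begin{lemma}\label{lem.block}
Let $m,\delta$ be dyadic, and let $S:=\{x\in\R^n:x_1/\delta\in[0,m)+\Z\}$. There is $v\in C^{1,1}_{\loc}(\R^n)$ such that, with $C=C(n)$:
\begin{enumerate}[\quad(a)]
\item $\Delta v\ge0$ and $|D^2v|\le C\one_S$;
\item $v=\frac m2x_1^2+b$, where $|b|\le C\delta^2$, $|\nabla b|\le C\delta$ and $|D^2b|\le C$;
\item for each $e\in\mathbb S^{n-1}$, we have $\partial_{ee}v\le-1$ a.e.\ on a $\delta\Z^n$-periodic set $E_e$ of density $\rho^nm$, which is a union of $\rho m\delta$-cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
By the scaling $v\mapsto\delta^2v(\cdot/\delta)$ we may take $\delta=1$. Let $\gamma\in C^{1,1}(\R)$ be the $1$-periodic function with $\gamma(0)=0$ and $\gamma''=\one_{[0,m)}-m$ on $[0,1)$. Set
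\[
b(x):=\gamma(x_1)+\sum_{z\in m\Z^n\cap S}m^2\eta\Big(\frac{x-z}m\Big).
\]
Then $D^2v=0$ a.e.\ outside $S$. In each of the $m$-cubes $z+[0,m)^n$ that make up $S$,
\[
D^2v=e_1\otimes e_1+(D^2\eta)\Big(\frac{x-z}m\Big).
\]
All the assertions now follow from Lemma~\ref{lem.bump}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm.count}]
Let $\lambda_k:=|\{|f|>2^{k-1}\}|$, so that $\sum_{k\ge1}2^k\lambda_k<\infty$. A convergent series of nonnegative terms remains convergent after multiplication by a sequence that tends to infinity slowly enough. We can therefore find $k_0$ and dyadic numbers $m_k$, $k\ge k_0$, with
\[
\frac{\lambda_k}{m_k}\to0,\qquad\sum_{k\ge k_0}2^km_k<\infty,\qquad\sum_{k\ge k_0}m_k\le\frac12 .
\]
By \eqref{eq.omega}, we can choose inductively dyadic numbers $\delta_k\le4^{-k}$ such that
\[
\delta_{k+1}\le\rho m_k\delta_k,\qquad\min\{r,\delta_k\}\le4^{-k}\omega(r)\quad\text{for all }r>0.
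\]
Let $v_k$, $b_k$, $S_k$, $E_{k,e}$ be given by Lemma~\ref{lem.block} with parameters $m_k,\delta_k$, and define
\[
u:=\sum_{k\ge k_0}2^{k+1}v_k .
\]
By (b), the series converges in $C^1_{\loc}$, and
\[
|\nabla b_k(x)-\nabla b_k(y)|\le C\min\{|x-y|,\delta_k\}\le C4^{-k}\omega(|x-y|).
\]
Hence $u\in C^{1,\omega}_{\loc}$. By (a), the $L^1$ norm of $D^2v_k$ on any $1$-cube is at most $Cm_k$. So the series also converges in $W^{2,1}_{\loc}$, and $\Delta u\ge0$.

Let $U$ be open and nonempty. It contains a $\delta_j$-cube $Q$ for some $j\ge k_0$. Given $e$ and $k\ge j$, consider
\[
Z:=Q\cap E_{k,e}\cap\bigcap_{i\ge j,\ i\ne k}(\R^n\setminus S_i).
\]
Each of the sets $E_{i,e}$ and $\R^n\setminus S_i$ is $\delta_i\Z^n$-periodic and is a union of $\delta_{i+1}$-cubes. Intersecting in increasing order of $i$, at each step we intersect a union of $\delta_i$-cubes with a $\delta_i\Z^n$-periodic set. The densities therefore multiply, and
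\[
|Z|=|Q|\,\rho^nm_k\prod_{i\ge j,\ i\ne k}(1-m_i)\ge\frac12|Q|\rho^nm_k .
\]
On the other hand, by (a) and (c), almost everywhere in $Z$ we have
\[
\partial_{ee}u\le-2^{k+1}+C\sum_{k_0\le i<j}2^{i+1}\le-2^{k+1}+C2^{j+1}.
\]
Thus, for all large $k$, uniformly in $e$, we have $|Z|\ge\lambda_k$ and $\partial_{ee}u\le-2^k$ a.e.\ in $Z$. For such $k$ and $2^{k-1}\le s<2^k$,
\[
|\{x\in U:(\partial_{ee}u)_->s\}|\ge|Z|\ge\lambda_k\ge|\{|f|>s\}|.\qedhere
\]
\end{proof}

We can now put the two parts together.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Proposition~\ref{prop.main} in $U$, with $A=e\otimes e$. If the right-hand side of \eqref{eq.main} is finite, then $\partial_{ee}u\in\M(U)$. The same is true if the left-hand side has a finite value $\Lambda$. Indeed, for test functions $0\le\zeta\le\chi\le1$ supported in $U$,
\[
-\Lambda\le\langle\partial_{ee}u,\zeta\rangle\le\langle\partial_{ee}u,\chi\rangle+\Lambda,
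\]
so $\partial_{ee}u$ has order zero. In either case, the left-hand side equals $(\partial_{ee}u)_-(U)$, and Proposition~\ref{prop.main} gives $(\partial_{ee}u)_-=(\nabla^2_{ee}u)_-\,dx$. This proves the first part. The second part is Theorem~\ref{thm.count} with $\omega(r)=r\log(3+1/r)$.
\end{proof}

\section{The obstacle problem with $W^{2,1}$ obstacles}\label{sec.obst}

Given an obstacle $\phi$ and a boundary datum $q$, the solution to the obstacle problem is the minimizer $u$ of
\begin{equation}\label{eq.obst}
\min\Big\{\int_{B_1}|\nabla v|^2\,dx:\ v-q\in W^{1,2}_0(B_1),\ v\ge\phi\text{ in }B_1\Big\}.
\end{equation}
It is superharmonic. If $\phi$ is continuous, then $u$ is continuous in $B_1$ and harmonic in $\{u>\phi\}$. Fern\'andez-Real and Tione ask in \cite[Section 4]{FRT} whether $D^2\phi\in\M(B_1)$ implies $D^2u\in\M(B_1)$.

A slightly stronger assumption is sufficient. If $\phi\in C^1\cap W^{2,1}$ and $D^2\phi\in L\log L$, the Lewy--Stampacchia inequality $0\le-\Delta u\le(\Delta\phi)_-$ \cite{LS} and the $L\log L$ estimate of Calder\'on and Zygmund \cite{CZ} give $u\in W^{2,1}_{\loc}$. We show that for $n\ge3$ the answer to the question is negative, and that $L\log L$ is the exact threshold in the Orlicz scale.

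\begin{prop}\label{prop.obst}
Let $n\ge3$, let $\omega$ be as above, and let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\liminf_{s\to\infty}\Psi(s)/(s\log s)=0$. There are a smooth $q$ and an obstacle
\[
\phi\in W^{2,1}(B_1)\cap C^{1,\omega}(\overline{B}_1),\qquad\int_{B_1}\Psi(|D^2\phi|)\,dx<\infty,
\]
such that the solution $u$ to \eqref{eq.obst} has the following property: for every $e\in\mathbb S^{n-1}$, the derivative $\partial_{ee}u$ is not a measure in any neighborhood of the origin.
\end{prop}

The obstacle consists of many thin spikes, as in the perforated domains of Cioranescu and Murat \cite{CM}. Around each spike the solution behaves like a Newtonian potential, whose Hessian has a logarithmically larger $L^1$ norm than that of the spike.

\begin{proof}
\emph{Step 1: one spike.} For $0<\eps<1/2$, let $h_\eps\in C^{1,1}(\R^n)$ be the radial function that vanishes outside $B_1$ and has radial derivative
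\[
h_\eps'(r)=\frac rn(1-\eps^{-n})\quad\text{for }r\le\eps,\qquad h_\eps'(r)=\frac1n(r-r^{1-n})\quad\text{for }\eps\le r\le1.
\]
Then $\Delta h_\eps=\one_{B_1}-\eps^{-n}\one_{B_\eps}$. Since $n\ge3$,
\begin{equation}\label{eq.h}
0\le h_\eps\le C\eps^{2-n},\qquad|\nabla h_\eps|\le C\eps^{1-n},\qquad|D^2h_\eps|\le C\eps^{-n}.
\end{equation}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$, and let $\tilde h_\eps:=\chi(\cdot/\eps)h_\eps$. Then $0\le\tilde h_\eps\le h_\eps$, and $\tilde h_\eps=h_\eps$ in $B_\eps$. Moreover, $\tilde h_\eps$ is supported in $B_{2\eps}$ and also satisfies \eqref{eq.h}. In particular, $\|D^2\tilde h_\eps\|_{L^1}\le C$.

Let $q(x):=-|x|^2/(2n)$. In the annulus $\{\eps<|z|<1\}$, the function $q+h_\eps$ is harmonic, and
\[
\partial_{ee}(q+h_\eps)(z)=\frac1{n|z|^n}\Big(n\frac{(z\cdot e)^2}{|z|^2}-1\Big).
\]
Hence, with $c=c(n)>0$,
\begin{equation}\label{eq.log}
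\int_{B_1\setminus B_\eps}\big(\partial_{ee}(q+h_\eps)\big)_+\,dz=c\log(1/\eps).
\end{equation}

\emph{Step 2: the construction.} The balls $D_k:=B_{2^{-k-2}}(2^{-k}e_1)$, $k\ge1$, are disjoint, lie in $B_{3/4}$, and shrink to the origin. Let $C_1$ be a dimensional constant such that $|D^2q|+|D^2\tilde h_\eps|\le C_1\eps^{-n}$ for all $\eps$. By the assumption on $\Psi$, there are arbitrarily small $\eps_k$ such that, with $\ell_k:=\log(1/\eps_k)$,
\begin{equation}\label{eq.psi}
\eps_k^n\,\Psi(C_1\eps_k^{-n})\le2^{-k}\ell_k.
\end{equation}
Take $\eps_k$ so small that $1/\ell_k$ is less than a small dimensional multiple of $|D_k|$. Then, for every small enough $d_k$, the ball $D_k$ contains $N_k$ disjoint balls $B_{d_k}(x_{k,j})$ with
\begin{equation}\label{eq.N}
1\le N_kd_k^n\ell_k\le2.
\end{equation}
Using \eqref{eq.omega}, we take $d_k$ so small that, in addition, $\eps_k^{-n}d_k\le2^{-k}$ and $\eps_k^{-n}\min\{r,d_k\}\le2^{-k}\omega(r)$ for all $r>0$. Define
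\[
u:=q+\sum_{k\ge1}\sum_{j=1}^{N_k}d_k^2\,h_{\eps_k}\Big(\frac{\cdot-x_{k,j}}{d_k}\Big),\qquad
\phi:=q+\sum_{k\ge1}\sum_{j=1}^{N_k}d_k^2\,\tilde h_{\eps_k}\Big(\frac{\cdot-x_{k,j}}{d_k}\Big).
\]
In both series, the $k$-th term has gradient at most $C\eps_k^{-n}d_k$ and Hessian at most $C\eps_k^{-n}$. By the choice of $d_k$, both series converge in $C^1$, and $u,\phi\in C^{1,\omega}(\overline B_1)$.

The Hessian of the $k$-th term of $\phi$ has $L^1$ norm at most $CN_kd_k^n\le C|D_k|$, so $\phi\in W^{2,1}(B_1)$. Furthermore, by \eqref{eq.psi} and \eqref{eq.N},
\[
\int_{B_1}\Psi(|D^2\phi|)\,dx\le\Psi(|D^2q|)\,|B_1|+C\sum_kN_kd_k^n\eps_k^n\,\Psi(C_1\eps_k^{-n})<\infty .
\]

\emph{Step 3: $u$ is the solution.} Let $u^{(l)},\phi^{(l)}\in C^{1,1}$ be the partial sums over $k\le l$. By Step 1, we have $u^{(l)}\ge\phi^{(l)}$ and $\Delta u^{(l)}\le0$, and $\Delta u^{(l)}=0$ a.e.\ in $\{u^{(l)}>\phi^{(l)}\}$. Any competitor $v$ in \eqref{eq.obst} satisfies $v\ge\phi\ge\phi^{(l)}$. Therefore
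\[
\int_{B_1}\nabla u^{(l)}\cdot\nabla(v-u^{(l)})\,dx=\int_{B_1}(-\Delta u^{(l)})(v-\phi^{(l)})\,dx\ge0,
\]
which gives $\|\nabla u^{(l)}\|_{L^2}\le\|\nabla v\|_{L^2}$. Since $u$ is a competitor and $u^{(l)}\to u$ in $C^1$, the function $u$ is the minimizer.

Finally, $u$ is smooth in the open annuli $\{\eps_kd_k<|x-x_{k,j}|<d_k\}$. By \eqref{eq.log} and \eqref{eq.N}, the integral of $(\partial_{ee}u)_+$ over the annuli contained in $D_k$ equals $cN_kd_k^n\ell_k\ge c$. Every neighborhood of the origin contains infinitely many of the $D_k$, so $\partial_{ee}u$ cannot have finite mass in it.
\end{proof}

This construction does not work for $n=2$. There $h_\eps$ has height $\log(1/\eps)$, so the Hessian of the spike is as large in $L^1$ as that of the solution. The planar case remains open.

Theorem~\ref{thm.main} does show, in every dimension, that the free boundary itself cannot be the obstruction. Let $\phi$ be continuous with $D^2\phi\in\M(B_1)$. Then $\phi$ has a pointwise Hessian almost everywhere, equal to the density of the absolutely continuous part of $D^2\phi$; see \cite[Proposition 3.2]{Fu}. At density points of $\{u=\phi\}$ it coincides with $\nabla^2u$. Applying Theorem~\ref{thm.main} to $-u$, we find that $\partial_{ee}u\in\M(B_1)$ if and only if
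\[
\int_{B_r\cap\{u>\phi\}}(\partial_{ee}u)_+\,dx<\infty\qquad\text{for all }r<1 .
\]
The planar question is thus reduced to an $L^1$ estimate in the open set where $u$ is harmonic.

\end{document}
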